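\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\Ng}{N_{\tilde g}}
\newcommand{\z}{\zeta}
\newcommand{\e}{\epsilon}
\begin{document}

\begin{titlepage}
\vspace{1.5cm}
\begin{center}
{\bf\Large LIGHT GLUINOS IN THE FIVE-LOOP\\[2mm] RUNNING OF $\alpha_s$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{center}{\bf Abstract}\end{center}
\begin{quote}
We obtain the five-loop $\beta$ function of QCD with gluinos, and of any
simple gauge group with Dirac or Majorana fermions in an arbitrary set of
representations. The three coefficients which cannot be read off from the
known result for one representation are derived analytically, from the
vector correlator and the conformal symmetry of the three-current vertex.
\end{quote}
\end{titlepage}

More than thirty years ago Je\.zabek and K\"uhn \cite{JK} noticed that the
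values of $\alpha_s$ then measured between 5 and 90 GeV followed the two-loop
evolution better when a light gluino was included. That particle has since
been excluded, by three-loop analyses of the running \cite{CF} and, up to
51 GeV, by event shapes \cite{KS}. The test itself is still in use \cite{LN},
because the running does not depend on how a new coloured fermion decays. Its
theory, however, is one loop behind that of ordinary QCD, cf.\ Table 1. The
five-loop $\beta$ function is known when all fermions belong to one
representation. For quarks together with gluinos the best result we know of is
the four-loop one of Zoller \cite{Zoller}. The missing term also limits the
study of infrared fixed points in theories with several representations
\cite{RS}.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c||}\hline
Loops & One representation & Several representations\\ \hline
3 & \cite{TVZ} & \cite{CCS,PGJ}\\
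4 & \cite{RVL} & \cite{Zoller,general}\\
5 & \cite{five,HRUVV} & eqs.~(\ref{main}), (\ref{XYZ})\\ \hline
\end{tabular}
\caption{Calculations of the gauge $\beta$ function beyond two loops.}
\end{table}

This term can be found without evaluating any new five-loop diagram. In the
$\overline{\rm MS}$ scheme write
\begin{equation}
\frac{d}{d\ln\mu^2}\,\frac1a=B(a)=\sum_{n\ge0}\beta_n a^n,\qquad
a=\frac{\alpha_s}{4\pi}. \label{rg}
\end{equation}
Let there be $n_i$ Dirac fermions in the representation with index $T_i$ and
quadratic Casimir $C_i$; a Majorana fermion counts as $\frac12$. Put
$S_k=\sum_i n_iT_iC_i^k$ and $d_{ij}=d_i^{abcd}d_j^{abcd}/N_A$, where
$d_i^{abcd}$ is the symmetrized trace of four generators and $A$ denotes the
adjoint representation, of dimension $N_A$. Let $\bar\beta_4$ be the result
for one representation, eq.~(3.5) of \cite{HRUVV}, after the substitutions
\begin{gather}
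C_F^k(T_Fn_f)^m\to S_kS_0^{m-1},\nonumber\\
n_fC_F^kd_{FA}\to\sum_i n_iC_i^kd_{iA},\qquad
n_f^2C_F^kd_{FF}\to\sum_{i,j}n_in_jC_i^kd_{ij}. \label{subs}
\end{gather}
Our result is
\begin{equation}
\beta_4=\bar\beta_4+(X S_0+Z C_A)(S_1^2-S_0S_2)+Y(S_1S_2-S_0S_3),
\label{main}
\end{equation}
with
\begin{align}
X&=-\frac{9566}{81}+256\z_3-96\z_4,\nonumber\\
Y&=-\frac{1814}{9}-\frac{1120}{3}\z_3+640\z_5,\label{XYZ}\\
Z&=\frac{119489}{162}-\frac{1888}{3}\z_3+264\z_4-320\z_5.\nonumber
\end{align}
For SU(3) with $N_f$ quarks and $\Ng$ gluinos,
$S_k=\frac12N_f(\frac43)^k+\frac32\Ng3^k$, $d_{FF}=\frac5{96}$,
$d_{FA}=\frac{15}{16}$ and $d_{AA}=\frac{135}8$, so that
\begin{align}
\beta_4\simeq{}&537147.7-186161.95N_f+17567.76N_f^2-231.278N_f^3
 -1.8425N_f^4\nonumber\\
&+\Ng\,(-672724.0+129041.9N_f-2249.33N_f^2-24.991N_f^3)\nonumber\\
&+\Ng^2(235070.2-6928.08N_f-125.428N_f^2)\nonumber\\
&-\Ng^3(6784.78+276.792N_f)-227.045\Ng^4 .
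\end{align}
The coefficients of $N_f\Ng$, $N_f^2\Ng$ and $N_f\Ng^2$ depend on
(\ref{XYZ}). In the case considered in \cite{JK}, $N_f=5$ and $\Ng=1$,
\begin{equation}
B\simeq\tfrac{17}{3}\left(1-0.1311\,\alpha_s-0.5850\,\alpha_s^2
-0.2639\,\alpha_s^3+0.8315\,\alpha_s^4\right).
\end{equation}
The terms with $X,Y,Z$ contribute $-0.0152$ to the last coefficient. The
resulting evolution is shown in Table 2.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c||}\hline
Loops & $\Ng=0$ & $\Ng=1$\\ \hline
2 & 0.23342 & 0.18192\\
3 & 0.23427 & 0.18079\\
4 & 0.23460 & 0.18071\\
5 & 0.23462 & 0.18075\\ \hline
\end{tabular}
\caption{$\alpha_s(5\ {\rm GeV})$ from eq.~(\ref{rg}) with $N_f=5$ and no
thresholds, for the starting value $\alpha_s(91.2\ {\rm GeV})=0.124$ of
ref.~\cite{JK}.}
\end{table}

We now derive (\ref{main}) and (\ref{XYZ}). As in the general four-loop
calculations \cite{general}, we first list the possible colour structures and
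then fix their coefficients in convenient theories. We write $f[M]$ for the
coefficient of the monomial $M$ in $f$. It is useful to let the gauge group be
a product of simple factors $G$, with couplings $a_G$. We use the background
field method \cite{Abbott} in Landau gauge. If $\Pi$ is the renormalized
self-energy of the background field at Euclidean momentum $Q$, then $1/a+\Pi$
does not depend on $\mu$, that is
\begin{equation}
B=\frac{\partial\Pi}{\partial\ln Q^2}
 +\sum_G a_G^2B_G\frac{\partial\Pi}{\partial a_G}. \label{CS}
\end{equation}

Joining the external legs of a five-loop diagram gives a closed colour graph
with ten vertices, each a generator or a structure constant $f$. Without its
fermion loops this graph falls into connected pieces, or webs, each of which
lies in one group factor. Two moves simplify it \cite{RSV}. (a) The generators
in a trace may be reordered, at the price of graphs with fewer generators.
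(b) A subgraph with two external lines may be replaced by a number, by Schur's
lemma. We use (a) to bring together the ends of each two-ended web attached to
a single loop, and to symmetrize the other generators. Symmetrized traces of
odd rank cancel between the two orientations of the loop.

When (b) no longer applies, every remaining loop has rank at least four, and
no $f$ has two legs on the same loop. With at most ten vertices only two such
graphs contain fermions. One is a loop attached to a four-ended web with four
or six $f$'s, which gives $d_{iA}$ or $C_Ad_{iA}$. The other is a pair of
loops joined by four lines, possibly with a rung between two of the lines. The
invariance of $d^{abcd}$ turns the rung into factors $C_A$, so this gives
$d_{ij}$ or $C_Ad_{ij}$. Purely gluonic graphs give powers of $C_A$ and
$d_{AA}$. Every colour factor is therefore a combination, with universal
coefficients, of terms of two kinds. The first is a quartic invariant times
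one quadratic invariant, and for these terms the rule (\ref{subs}) is forced.
The second is a set of nested two-point insertions.

A term of the second kind is a rooted tree whose nodes are alternately gluon
lines and fermion loops. The root is the external line. A loop gives $n_iT_i$
for the line into which it is inserted, and $C_i$ for each line which it emits
and reabsorbs. Any line may carry powers of $C_A$. The coefficient of a given
tree in $B$ is isolated by assigning a separate group factor to each line and
a separate species to each loop, charged only under the adjacent lines. For a
simple group a five-loop tree equals $C_A^m\prod_jS_{k_j}$ with
$m+\sum_j(k_j+1)=5$. Exactly three pairs of these monomials coincide for a
single representation:
\[
(S_0S_1^2,\ S_0^2S_2),\qquad (S_1S_2,\ S_0S_3),\qquad
(C_AS_1^2,\ C_AS_0S_2).
\]
This establishes the form (\ref{main}), with $X=\beta_4[S_0S_1^2]$,
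$Y=\beta_4[S_1S_2]$ and $Z=\beta_4[C_AS_1^2]$.

Suppose that the root carries no $C_A$ and that $k$ loops are inserted into
it. The tree is then of order $a^{k-1}$ in the root coupling. In the theory
which isolates it, each of these loops together with its descendants acts as
one vertex for the root gluons. A diagram with $k$ such vertices and $l$
further loops is of order $a^{k+l-1}$. Hence $l=0$, and one-particle
irreducibility requires $k=1$. These trees thus add up to the corresponding
terms of $-\sum_in_iT_i\gamma(C_i)$, where $\gamma(C)=\sum\gamma_na^n
=\frac43+4Ca+\dots$ is the anomalous dimension of the non-singlet vector
correlator of a fermion with Casimir $C$.

Two trees with $C_A$ on the root contribute to $C_AS_1^2$. In the {\it path},
the second loop is inserted into the line emitted by the first. In the
{\it fork}, both loops are inserted into the root. Calling their coefficients
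$Z_p$ and $Z_f$, we have
\begin{gather}
X=-\gamma_4[CS_0S_1],\qquad Y=-\gamma_4[CS_2]-\gamma_4[C^2S_1],\nonumber\\
Z=-\gamma_4[CC_AS_1]+Z_p+Z_f. \label{split}
\end{gather}

We determine the terms of $\gamma_4$ first. Let $\sum p_na^n$ be the
renormalized vector correlator at $Q=\mu$, and $\sum D_na^n$ the Adler
function, with $D_0=1$. Equation (\ref{CS}) gives
\begin{equation}
\gamma_4=\tfrac43D_4-3\beta_0p_3-2\beta_1p_2-\beta_2p_1. \label{adler}
\end{equation}
The following coefficients extend to several representations without
ambiguity. From \cite{TVZ,RVL},
\begin{gather}
\beta_0=\tfrac{11}3C_A-\tfrac43S_0,\qquad
\beta_1=\tfrac{34}3C_A^2-\tfrac{20}3C_AS_0-4S_1,\nonumber\\
\beta_2=\tfrac{2857}{54}C_A^3-\tfrac{1415}{27}C_A^2S_0-\tfrac{205}9C_AS_1
 +2S_2+\tfrac{44}9S_0S_1+\tfrac{158}{27}C_AS_0^2,\nonumber\\
\beta_3[C_AS_0S_1]=\tfrac{17152}{243}+\tfrac{448}9\z_3, \label{low}
\end{gather}
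and from \cite{BCKR}, in our normalization,
\begin{gather}
p_0=\tfrac{20}9,\qquad p_1[C]=\tfrac{55}3-16\z_3,\qquad
p_2[C^2]=-\tfrac{286}9-\tfrac{296}3\z_3+160\z_5,\nonumber\\
p_2[CC_A]=\tfrac{44215}{162}-\tfrac{1816}9\z_3-\tfrac{80}3\z_5,\qquad
p_2[CS_0]=-\tfrac{7402}{81}+\tfrac{608}9\z_3,\nonumber\\
\gamma_2[CC_A]=\tfrac{133}9,\qquad \gamma_2[CS_0]=-\tfrac{44}9,\nonumber\\
\gamma_3[CS_0^2]=-\tfrac{1232}{243},\qquad
\gamma_3[CC_AS_0]=-\tfrac{3076}{243}-\tfrac{704}9\z_3. \label{vec}
\end{gather}
The Adler function with several representations was computed by Chetyrkin
\cite{Chet}. His eq.~(19) contains
\begin{align}
D_4[CS_2]&=\tfrac{355}3+272\z_3-480\z_5,\nonumber\\
D_4[C^2S_1]&=251+576\z_3-960\z_5,\nonumber\\
D_4[CS_0S_1]&=\tfrac{63250}{27}-2784\z_3+768\z_3^2,\nonumber\\
D_4[CC_AS_1]&=-\tfrac{375193}{54}+7792\z_3+400\z_5-2112\z_3^2. \label{D4}
\end{align}

The one further input needed in (\ref{adler}) is $p_3[CS_1]$, since
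ref.~\cite{BCKR} gives only its sum with $p_3[C^2S_0]$. It comes from the
two-loop correlator with a two-loop insertion in the gluon line, and we find
it by the methods of \cite{chain,Grozin}. Work in $4-2\e$ dimensions at
$Q=\mu=1$, and absorb
$g_1=\Gamma(1+\e)\Gamma^2(1-\e)/\Gamma(1-2\e)$ into each loop; this is
equivalent to $\overline{\rm MS}$. The bare one-loop correlator is $4r/(3\e)$,
with $r=1+\frac53\e+\frac{28}9\e^2+\dots$. Let $CF_n/(n\e)$ be the bare
two-loop correlator with its gluon propagator multiplied by
$(k^2)^{-(n-2)\e}$. Its subdivergences cancel, and $F_n$ is a regular function
of $\e$ and $n\e$ \cite{chain}. The coefficient of $\e^j$ in $F_n$ is thus a
polynomial in $n$ of degree at most $j$. The ordinary two-loop result
\cite{lectures} reads
\begin{equation}
F_2=-\frac{4(1-\e)}{(3-2\e)\e^2}\left[\frac{4-2\e+4\e^2}{(1-2\e)^2}
-\frac{8-8\e+4\e^2}{(2-3\e)(1-3\e)}\,\frac{g_2}{g_1^2}\right], \label{F2}
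\end{equation}
where $g_2=\Gamma(1+2\e)\Gamma^3(1-\e)/\Gamma(1-3\e)$ and
$g_2/g_1^2=1-6\z_3\e^3-9\z_4\e^4+\dots$.

With the bare coupling $1/a_0=1/a-4S_0/(3\e)-2aS_1/\e+\dots$, the terms
$a^2CS_0$, $a^3CS_0^2$ and $a^3CS_1$ of the correlator are, respectively,
\begin{equation}
\frac4{3\e^2}\left[\frac{F_2}2-\frac{rF_3}3\right],\qquad
\frac{16}{9\e^3}\left[\frac{F_2}2-\frac{2rF_3}3+\frac{r^2F_4}4\right],\qquad
\frac{F_2(8-F_4)}{8\e^2}. \label{three}
\end{equation}
At order $a^n$ the residue of the simple pole is $\gamma_n/(n+1)$ and the
finite part is $p_n$. By (\ref{vec}) and (\ref{F2}), the first expression
fixes $F_3$ through $\e^2$. Linearity in $n$ then fixes the $\e$ term of
$F_4$, and the simple pole of the second expression fixes its $\e^2$ term. Up
to $O(\e^3)$,
\begin{align}
F_2&=4+\left(\tfrac{110}3-32\z_3\right)\e
 +\left(\tfrac{1711}9-\tfrac{304}3\z_3-48\z_4\right)\e^2,\nonumber\\
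F_3&=4+\left(52-48\z_3\right)\e
 +\left(\tfrac{1175}3-224\z_3-72\z_4\right)\e^2,\nonumber\\
F_4&=4+\left(\tfrac{202}3-64\z_3\right)\e
 +\left(\tfrac{5987}9-\tfrac{1184}3\z_3-96\z_4\right)\e^2.
\end{align}
The finite part of the third expression in (\ref{three}) is therefore
\begin{equation}
p_3[CS_1]=-\tfrac{3277}6+\tfrac{2128}3\z_3+24\z_4-256\z_3^2 .
\end{equation}
Equation (\ref{adler}) now yields
\begin{align}
\gamma_4[CS_2]&=\tfrac43D_4[CS_2]-2p_1[C]
 =\tfrac{1090}9+\tfrac{1184}3\z_3-640\z_5,\nonumber\\
\gamma_4[C^2S_1]&=\tfrac43D_4[C^2S_1]+8p_2[C^2]
 =\tfrac{724}9-\tfrac{64}3\z_3,\nonumber\\
\gamma_4[CS_0S_1]&=\tfrac43D_4[CS_0S_1]+4p_3[CS_1]+8p_2[CS_0]
 -\tfrac{44}9p_1[C]\nonumber\\
&=\tfrac{9566}{81}-256\z_3+96\z_4,\nonumber\\
\gamma_4[CC_AS_1]&=\tfrac43D_4[CC_AS_1]-11p_3[CS_1]+8p_2[CC_A]
 +\tfrac{205}9p_1[C]\nonumber\\
&=-\tfrac{106133}{162}+608\z_3-264\z_4+320\z_5. \label{gam4}
\end{align}
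With (\ref{split}) this gives $X$ and $Y$.

It remains to find $Z_p+Z_f$, which the vector correlator does not contain.
Let $z_p$ and $z_f$ be the coefficients of the four-loop path and fork, in
which the second loop emits no line. Subtracting the trees contained in
$\gamma$ from (\ref{low}), we get
\begin{equation}
z_p+z_f=\beta_3[C_AS_0S_1]+\gamma_3[CC_AS_0]
=\tfrac{1564}{27}-\tfrac{256}9\z_3. \label{zsum}
\end{equation}
In the same way the three-loop tree $C_AS_1$ with $C_A$ on the root has the
coefficient $-\frac{205}9+\frac{133}9=-8$.

Consider three kinds of matter loop, each of unit index: a Dirac fermion
$\psi$, a complex scalar $\phi$, and a dressed fermion $\chi$. The last is the
coefficient of $x=a_HC^H$ in the loop of a Dirac fermion which also couples to
an auxiliary factor $H$, a different one for each such loop. The running of
$x$ starts at order $x^2$ and plays no role. Since $B$ is polynomial in the
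multiplicities, we may take any real linear combination $v$ of these loops.
Let $W_v$ be its renormalized effective action for the gauge field. Its
two-point function is $t(v)\ln(\mu^2/k^2)+c(v)$. Among the terms of $B$ with
one power of $C_A$, and no matter Casimir of the root group, are
$aC_A\ell(v)$ and $a^2C_Aq(v,v)$, with $\ell$ linear and $q$ symmetric
bilinear. The values of $t$, $c$ and $\ell$ follow from (\ref{low}),
(\ref{vec}) and the standard one- and two-loop results for scalars:
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc}
 &\psi&\phi&\chi&u=\chi-3\psi&w=4\phi-\psi\\ \hline
t&\frac43&\frac13&4&0&0\\
c&\frac{20}9&\frac89&\frac{55}3-16\z_3&\frac{35}3-16\z_3&\frac43\\
\ell&-\frac{20}3&-\frac23&-8&12&4
\end{array}
\end{equation}
By definition $q(\chi,\chi)=Z_f$ and $2q(\psi,\chi)=z_f$. The three-loop
$\beta$ function with scalars \cite{PGJ} gives
\begin{equation}
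q(\psi,\psi)=\tfrac{158}{27},\qquad q(\psi,\phi)=\tfrac{29}{27},\qquad
q(\phi,\phi)=-\tfrac1{27}. \label{q3}
\end{equation}

The combinations $u$ and $w$ are chosen to have $t=0$. In the path and the
fork, the last term of (\ref{CS}) is proportional to $t$ of the inserted
matter. For $t=0$ we may therefore read the coefficients of $B$ directly from
$\partial\Pi/\partial\ln Q^2$.

Terms of the renormalized vertices which vanish as $\e\to0$ do not affect this
derivative. Indeed, they contribute only when multiplied by an ultraviolet
pole of the remaining integrations, and so act as local gauge-invariant
counterterms. A counterterm for a matter kinetic term cancels in a closed
loop. A scalar quartic counterterm multiplies either a scaleless tadpole or
the correlator of a current with a scalar bilinear, and both vanish. A
Yang--Mills counterterm for an auxiliary factor occurs only in scaleless
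graphs at these orders. One for the root adds a constant to $\Pi$. Inserting
it into the one-loop gluon diagrams has no effect, because in Landau gauge
these do not depend on the coupling.

The path follows at once. Inserting $u$ into the emitted line of the
three-loop tree, whose coupling we call $a'$, multiplies its propagator by the
constant $-a'c(u)$. Hence
\begin{equation}
Z_p-3z_p=8\,c(u). \label{path}
\end{equation}

For the fork, take $t(v)=0$ and write $W_v=c(v)S_{\rm YM}+W_v'$, where
$S_{\rm YM}/a$ is the classical action. Then $W_v'$ is gauge invariant and
starts with a cubic term. The first part merely replaces $a$ by
$a/(1+c(v)a)$, which adds $-a^2C_Ac(v)\ell(v)$ to the term $aC_A\ell(v)$. So,
on the space $t=0$,
\begin{equation}
q(v,v')=K(v,v')-\tfrac12\left[c(v)\ell(v')+c(v')\ell(v)\right], \label{qK}
\end{equation}
where $K$ comes from the one-loop gluon diagrams with one vertex from $W'_v$
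and one from $W'_{v'}$. Each of these vertices has two quantum legs, and
$W'$ has no two-point function. Each must therefore carry one of the two
background legs. Thus $K$ depends only on the cubic terms of $W'_v$ and
$W'_{v'}$.

At separated points these cubic terms are correlators of three conserved
currents, proportional to $f^{abc}$. To first order in $x$ they are
conformally invariant \cite{BJ}. There are just two such conformal structures
of even parity, and they are spanned by the free fermion and the free scalar
\cite{conf}. The correlator of $\chi$ therefore equals that of
$\lambda\psi+\sigma\phi$ for some $\lambda$ and $\sigma$. The Ward identity
requires $t$ to agree, so $4=\frac43\lambda+\frac13\sigma$.

For a second condition we follow Crewther \cite{Crewther} and let two of the
currents approach each other. The leading term is the current two-point
function, proportional to $t$, times the Wilson coefficient of the current in
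the operator product. We select the Lorentz structure which governs the
unpolarized Bjorken sum rule, the first moment of the transverse structure
function. Its coefficient is $1-2x$ for fermions \cite{BBDM} and zero for free
scalars. Consequently $(\frac43+4x)(1-2x)=\frac43(1+\lambda x)+O(x^2)$, and
\begin{equation}
\lambda=1,\qquad \sigma=8 .
\end{equation}
The cubic term of $W'$ for $\chi-\psi-8\phi=u-2w$ thus vanishes at separated
points. A term supported where only two points coincide would require an
operator of dimension at most two which overlaps with the current, and there
is none. A completely local term would be a gauge-invariant operator of
dimension four starting at cubic order, and there is none either. Hence
$K(u-2w,v)=0$ for all $v$ with $t(v)=0$.

From (\ref{q3}), $q(w,w)=(-16-232+158)/27=-\frac{10}3$. Equation (\ref{qK})
gives $K(w,w)=-\frac{10}3+\frac{16}3=2$, and it follows that
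\begin{equation}
K(u,w)=4,\qquad K(u,u)=8. \label{K}
\end{equation}
For $v=v'=u$, eq.~(\ref{qK}) now reads
$Z_f-3z_f+\frac{158}3=8-12\,c(u)$. Adding (\ref{path}) and using
(\ref{zsum}), we find
\begin{equation}
Z_p+Z_f=3(z_p+z_f)-\tfrac{134}3-4\,c(u)=\tfrac{742}9-\tfrac{64}3\z_3 .
\end{equation}
Together with (\ref{split}) and (\ref{gam4}) this gives $Z$ and completes the
derivation.

The result can be checked in three ways. First, the simple pole of the third
expression in (\ref{three}) gives $\beta_3[S_1^2]=\frac{184}3-64\z_3$, the
value which also follows from $D_3$ in \cite{Chet}. The relation
$\beta_4[\z_4]=-\frac98\beta_0\,\beta_3[\z_3]$ of \cite{nopi} then requires
$-96\z_4$ in $X$, $264\z_4$ in $Z$ and no $\z_4$ in $Y$, as found. All terms
with $\z_3^2$ cancel.

Second, $X$ can be obtained without (\ref{D4}). Summing the insertions in the
gluon line as in (\ref{three}), the $a^4CS_0S_1$ term of the correlator is
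\[
\frac4{3\e^3}\left[\left(\frac73-\frac{11\e}{18}\right)F_2-\frac43rF_3
-\frac38F_2F_4+\frac r5\left(F_2+\frac{F_3}3\right)F_5\right],
\]
with $F_5=F_2-3F_3+3F_4+O(\e^3)$. Five times the residue of its simple pole is
$\frac{9566}{81}-256\z_3+96\z_4$, in agreement with (\ref{gam4}).

Third, the conformal argument makes a four-loop prediction. Equations
(\ref{qK}) and (\ref{K}) for the pair $u,w$ give
$8q(\phi,\chi)=z_f-64+64\z_3$. When all matter has the same Casimir $C_F$ and
the scalars have total index $T_\phi$, the $a^2$ term of $B$ linear in $\chi$
is
\begin{align*}
&138C_F^2+\left(-\tfrac{6688}{27}+\tfrac{352}9\z_3\right)C_AC_F+\eta C_A^2
+S_0\left[\left(\tfrac{1352}{27}-\tfrac{704}9\z_3\right)C_F+z_fC_A\right]\\
&\qquad+T_\phi\left[\left(\tfrac{1598}{27}-\tfrac{608}9\z_3\right)C_F
+2q(\phi,\chi)C_A\right].
\end{align*}
The explicit numbers follow from \cite{PGJ,RVL,BCKR} and the insertion rule
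used for (\ref{path}). In the Standard Model with $n_g$ generations, the
$a_3^2a_2$ term of $B$ for SU(3) is $\frac38n_g$ times this expression, with
$S_0=n_g$ and $T_\phi=0$. Its published value \cite{BKV} fixes
$\eta=\frac{2078}{27}-\frac{392}9\z_3$ and
$z_f=\frac{884}{27}-\frac{224}9\z_3$. The $a_2^2a_3$ term for SU(2), where the
prefactor is $n_g$ and $T_\phi=\frac12$, is then predicted to be
\[
n_g\left(\tfrac{6113}{216}-\tfrac{1180}9\z_3\right)
+n_g^2\left(\tfrac{2782}{27}-\tfrac{976}9\z_3\right).
\]
For $n_g=3$ this is $\frac{72881}{72}-\frac{4108}3\z_3$, which agrees with the
direct calculation \cite{SM}.

To conclude, the evolution of $\alpha_s$ in the presence of gluinos, or of any
other coloured Dirac or Majorana fermions, is now known to the same order as
in QCD. Over the range studied in \cite{JK} the five-loop term moves
$\alpha_s(5\ {\rm GeV})$ by $4\times10^{-5}$, against $0.054$ for the gluino
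itself. We have not derived a new mass limit. A five-loop analysis across the
threshold of a heavy fermion would also need the four-loop matching condition
for several representations, which is not treated here.

\begin{thebibliography}{99}
\bibitem{JK} M. Je\.zabek and J.H. K\"uhn, {\it Light gluinos in $Z^0$
decays?}, TTP 92-37, Phys. Lett. B301 (1993) 121.
\bibitem{CF} F. Csikor and Z. Fodor, Phys. Rev. Lett. 78 (1997) 4335;
hep-ph/9712269.
\bibitem{KS} D.E. Kaplan and M.D. Schwartz, arXiv:0804.2477.
\bibitem{LN} J. Llorente and B.P. Nachman, Nucl. Phys. B936 (2018) 106.
\bibitem{Zoller} M.F. Zoller, JHEP 10 (2016) 118, arXiv:1608.08982.
\bibitem{RS} T.A. Ryttov and R. Shrock, Phys. Rev. D98 (2018) 096003,
arXiv:1809.02242.
\bibitem{TVZ} O.V. Tarasov, A.A. Vladimirov and A.Yu. Zharkov,
Phys. Lett. B93 (1980) 429.
\bibitem{CCS} L. Clavelli, P.W. Coulter and L.R. Surguladze,
Phys. Rev. D55 (1997) 4268.
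\bibitem{PGJ} A.G.M. Pickering, J.A. Gracey and D.R.T. Jones,
Phys. Lett. B510 (2001) 347, hep-ph/0104247.
\bibitem{RVL} T. van Ritbergen, J.A.M. Vermaseren and S.A. Larin,
Phys. Lett. B400 (1997) 379.
\bibitem{general} C. Poole and A.E. Thomsen, arXiv:1906.04625;
A. Bednyakov and A. Pikelner, arXiv:2105.09918;
J. Davies, F. Herren and A.E. Thomsen, arXiv:2110.05496.
\bibitem{five} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, arXiv:1606.08659;
T. Luthe, A. Maier, P. Marquard and Y. Schr\"oder, arXiv:1709.07718.
\bibitem{HRUVV} F. Herzog, B. Ruijl, T. Ueda, J.A.M. Vermaseren and A. Vogt,
JHEP 02 (2017) 090, arXiv:1701.01404.
\bibitem{Abbott} L.F. Abbott, Nucl. Phys. B185 (1981) 189.
\bibitem{RSV} T. van Ritbergen, A.N. Schellekens and J.A.M. Vermaseren,
Int. J. Mod. Phys. A14 (1999) 41.
\bibitem{BCKR} P.A. Baikov, K.G. Chetyrkin, J.H. K\"uhn and J. Rittinger,
arXiv:1206.1284, Sect.~3.
\bibitem{Chet} K.G. Chetyrkin, arXiv:2206.12948.
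\bibitem{chain} A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95
(1984) 277; D.J. Broadhurst, Z. Phys. C58 (1993) 339.
\bibitem{Grozin} A. Grozin, arXiv:1805.05050.
\bibitem{lectures} A. Grozin, {\it Lectures on QED and QCD}, hep-ph/0508242.
\bibitem{BJ} M. Baker and K. Johnson, Physica 96A (1979) 120;
D.Z. Freedman, G. Grignani, K. Johnson and N. Rius, hep-th/9204004.
\bibitem{conf} E.J. Schreier, Phys. Rev. D3 (1971) 980;
H. Osborn and A. Petkou, Annals Phys. 231 (1994) 311.
\bibitem{Crewther} R.J. Crewther, Phys. Rev. Lett. 28 (1972) 1421.
\bibitem{BBDM} W.A. Bardeen, A.J. Buras, D.W. Duke and T. Muta,
Phys. Rev. D18 (1978) 3998; G. Altarelli, R.K. Ellis and G. Martinelli,
Nucl. Phys. B143 (1978) 521.
\bibitem{nopi} P.A. Baikov and K.G. Chetyrkin, JHEP 06 (2018) 141,
arXiv:1804.10088.
\bibitem{BKV} M.A. Bezuglov, B.A. Kniehl and V.N. Velizhanin,
arXiv:2607.21586, eq.~(30).
\bibitem{SM} J. Davies, F. Herren, C. Poole, M. Steinhauser and A.E. Thomsen,
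arXiv:1912.07624. Their coefficients are $-4$ times ours.
\end{thebibliography}
\end{document}
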